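\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\N{\mathbb N}
\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}
\renewcommand\L{\mathcal L}
\newcommand\X{\mathcal X}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\E{\mathcal E}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\lct{\operatorname{lct}}
\newcommand\DF{\operatorname{DF}}
\newcommand\ord{\operatorname{ord}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Tr{\operatorname{Tr}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title[Zero-dimensional subschemes and stability]
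{Zero-dimensional subschemes and the Hilbert--Mumford criterion for polarised manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
We prove that a smooth polarised variety $(X,L)$ cannot be destabilised at finitely many points. Every nontrivial test configuration obtained by blowing up a zero-dimensional subscheme of $X\times\C$ has positive Donaldson--Futaki invariant, apart from explicit configurations of $\PP^n$ which normalise to products. No assumption is made on $K_X$ or on the polarisation. The reason is a sharp inequality between the slope of $X$ and the Seshadri constant and log canonical threshold of a zero-dimensional subscheme. For centres of any dimension we bound the expected vanishing order of a valuation by the vanishing of one section of $K_X+(n+1)L$, when $L$ is globally generated.
\end{abstract}

\maketitle

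\section{Introduction; stability along zero-dimensional subschemes}

Stability of a sheaf is decided by its subsheaves, and on a variety of dimension at least two, changing a sheaf at finitely many points does not change its slope. Ross and Thomas \cite{RT} built a parallel theory for a polarised variety $(X,L)$. They attach slopes $\mu(X)$ and $\mu_c(\I_Z)$ to $X$ and to each subscheme $Z$, where $0<c\le\epsilon(Z)$ is bounded by the Seshadri constant, and show that K-semistability forces $\mu_c(\I_Z)\le\mu(X)$. More generally, following Mumford \cite{Mu}, they study an arbitrary test configuration through a blow up of $X\times\C$ in an ideal
\begin{equation} \label{flag}
I=\I_0+t\I_1+\ldots+t^{r-1}\I_{r-1}+(t^r),\qquad
\I_0\subseteq\ldots\subseteq\I_{r-1}\subseteq\O_X.
\end{equation}

Here finite sets of points cannot be ignored. Ideals supported at a singular point are a classical source of instability \cite{Mu, Od2}. For smooth $X$, Ross and Thomas prove that a \emph{reduced} point never strictly destabilises \cite[Section 4]{RT}. This leaves all the other zero-dimensional subschemes, and the much larger class of ideals (\ref{flag}) of finite colength. We call the resulting test configurations \emph{punctual}. Our main result (Theorem \ref{main}) deals with all of them:

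\smallskip
\emph{If $X$ is smooth, every nontrivial punctual test configuration for $(X,L)$ has nonnegative Donaldson--Futaki invariant. The invariant is positive unless $X=\PP^n$ and the normalised configuration is the product configuration attached to a point.}
\smallskip

In particular every smooth polarised variety other than $\PP^n$ is slope stable along every zero-dimensional subscheme (Corollary \ref{slope}).

When $\mu(X)\le0$ this follows at once from the intersection formula of Odaka and Wang \cite{Od1, Wa}. The difficulty lies with uniruled varieties, where discrepancies have to outweigh a negative term proportional to $\mu(X)$. What is needed is the inequality (Theorem \ref{seshadri})
\begin{equation} \label{key}
\epsilon(Z)\,\mu(X)\ \le\ \frac{n+1}2\,\lct(\I_Z)
\qquad\text{for all zero-dimensional }Z\subset X,
\end{equation}
where $n=\dim X$. For a reduced point this is the inequality of \cite{RT}. There it is deduced, using a lemma of Demailly, from the pseudo-effectivity of an adjoint divisor. For general $Z$ the corresponding divisor is not pseudo-effective, already on $\PP^1\times\PP^1$ (Section \ref{egs}).

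We use the Harder--Narasimhan filtration of the tangent bundle instead. Its positive terms are foliations with algebraic leaves \cite{BM, KST}. Large slopes force the leaves to have small degree, and a large Seshadri constant forces them to have large degree. Comparing the two bounds in each dimension, and applying a theorem of Demailly and Pham \cite{DP}, gives (\ref{key}). So the slope of the variety is controlled by slopes of sheaves.

The estimate for leaves uses the slope method of Bost \cite{Bo} and Bogomolov--McQuillan \cite{BM}. Related arguments with jets were used by Ran and Clemens to bound the degrees of Fano varieties \cite{RC}, and the count of monomials is a weighted form of the one in Fujita's volume bound \cite{Fj2}. Earlier restrictions on destabilising subschemes are due to Panov and Ross for surfaces \cite{PR}, and to Hwang--Kim--Lee--Park and Fujita for smooth curves in Fano manifolds \cite{HKLP, Fj1}.

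One would like a geometric criterion covering subschemes of every dimension, and we fall short of that. In particular we do not settle the conjecture that smooth Fano complete intersections are K-polystable, for which see \cite{XZ, CDG, LX}. What we can prove in general is Theorem \ref{trace}. For globally generated $L$ it bounds the expected vanishing order of any divisorial valuation using the single space $H^0(K_X+(n+1)L)$. This excludes very large destabilising centres in Fano manifolds.

Section \ref{tc} computes the invariant of a punctual test configuration. Section \ref{leaves} bounds the degrees of leaves, and Section \ref{proof} proves (\ref{key}) and the main theorem. Centres of positive dimension are discussed in Section \ref{towards}, and Section \ref{egs} contains examples.

\section{Notation} \label{notation}

Throughout, $X$ is a smooth irreducible complex projective variety of dimension $n\ge2$ and $L$ is an ample line bundle. Smooth curves are treated completely in \cite{RT}. We write line bundles additively and omit pullbacks. The slope of $X$ is
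$$
\mu(X)=-\frac n2\cdot\frac{K_X.L^{n-1}}{L^n}\,.
$$
If $E$ is the exceptional divisor of the blow up of a subscheme $Z$, then $\epsilon(Z)$ is the largest real $c$ for which $L-cE$ is nef.

We normalise the slope of a torsion-free sheaf $\G$ as
$$
\lambda(\G)=\frac{c_1(\G).L^{n-1}}{\rk(\G)\,L^n}\,.
$$
Let $\lambda_1\ge\ldots\ge\lambda_n$ be the slopes of the Harder--Narasimhan quotients of $T_X$, each repeated according to its rank. Thus
\begin{equation} \label{sum}
\lambda_1+\ldots+\lambda_n=\frac2n\,\mu(X).
\end{equation}
We call $k$ a \emph{break} if it is the rank of a nonzero term of the filtration, that is, if $k=n$ or $\lambda_k>\lambda_{k+1}$.

A divisorial valuation is one of the form $v=\ord_G$, for a prime divisor $G$ on a normal birational model, and $A(v)$ is its log discrepancy. We write $\fm$ for the ideal of a point $p$ and $\lct_p$ for the log canonical threshold at $p$. A bar over an ideal denotes integral closure, and $\J$ denotes a multiplier ideal \cite{La}.

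\section{Punctual test configurations} \label{tc}

Fix an ideal $I\ne\O$ of the form (\ref{flag}), regarded as an ideal on $X\times\PP^1$. Let $\X$ be its normalised blow up, write $I\O_\X=\O_\X(-E)$, and put $\L=L-cE$ for a rational number $c>0$. Every test configuration with nontrivial normalisation is, after twisting the action by a character, dominated by such an $(\X,\L)$ with $\L$ semi-ample over $\PP^1$. Here $\L$ is the pullback of the polarisation of the configuration, scaled to restrict to $L$ on the general fibre.

\begin{defn}
A test configuration is \emph{punctual} if it is dominated in this way with $\O/I$ of finite length.
\end{defn}

Equivalently, $\I_0$ defines a nonempty zero-dimensional subscheme $Z_0\subset X$. The deformation to the normal cone of $Z_0$ is the case $I=\I_0+(t)$.

Up to a positive factor depending only on $(X,L)$, the Donaldson--Futaki invariant of $(\X,\L)$ is \cite{Od1, Wa, BHJ}
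\begin{equation} \label{DF}
\DF(\X,\L)=K_{\X/\PP^1}.\L^n+\frac{2\mu(X)}{n+1}\,\L^{n+1}.
\end{equation}
Any test configuration dominated by $(\X,\L)$ has invariant at least as large \cite[Section 5]{RT}, so it is enough to study (\ref{DF}).

\begin{prop} \label{formula}
Suppose that $\O/I$ has finite length and $\L$ is semi-ample over $\PP^1$. Then $c\le\epsilon(Z_0)$. If $E_i$ are the prime components of $E$ and $w_i=\ord_{E_i}$, then
\begin{equation} \label{local}
\DF(\X,\L)=c^n\sum_i\big((-E)^n.E_i\big)
\left(A(w_i)-1-\frac{2c\,\mu(X)}{n+1}\,w_i(I)\right),
\end{equation}
where log discrepancies are taken on $X\times\PP^1$. Each $(-E)^n.E_i$ is positive.
\end{prop}

\begin{proof}
The proper transform of $X\times\{0\}$ dominates the blow up of $X$ along $Z_0$. On it, $E$ restricts to the pullback of the exceptional divisor and $\L$ is nef. So $c\le\epsilon(Z_0)$.

Each $E_i$ maps to a point of $X$, so a class pulled back from $X$ is numerically trivial on it. A product of $n+1$ classes pulled back from $X$ vanishes. Hence $K_X.\L^n=0=L.\L^n$. Since
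$$
K_{\X/\PP^1}=K_X+\sum_i(A(w_i)-1)E_i\qquad\text{and}\qquad E=\sum_iw_i(I)E_i,
$$
substitution in (\ref{DF}) gives (\ref{local}). Finally $-E$ is ample over $X\times\PP^1$, so it is ample on each $E_i$.
\end{proof}

\section{Slopes of the tangent bundle and degrees of leaves} \label{leaves}

We use the following theorem of Bogomolov and McQuillan \cite{BM}, in the form of \cite[Theorem 1]{KST}. If a foliation $\F\subseteq T_X$ is regular along a complete curve $\Gamma$ and $\F|_\Gamma$ is ample, then the leaf through any point of $\Gamma$ is algebraic.

\begin{prop} \label{leaf}
Let $k$ be a break with $\lambda_k>0$. Through every point of $X$ there is an irreducible subvariety $F$ of dimension $k$ such that
$$
(L^k.F)\,\lambda_1\cdots\lambda_k\ \le\
\begin{cases}
1&\text{if }k<n,\\
\big(1+\frac1n\big)^n&\text{if }k=n.
\end{cases}
$$
\end{prop}

\begin{proof}
Let $\F\subseteq T_X$ be the term of rank $k$ in the Harder--Narasimhan filtration, with semistable quotients $\G_1,\ldots,\G_b$. If $k<n$, all slopes of $\Lambda^2\F$ modulo torsion are at least $2\lambda_k>\lambda_{k+1}$. So the map $\Lambda^2\F\to T_X/\F$ induced by the Lie bracket vanishes, and $\F$ is a foliation.

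Let $\Gamma$ be the intersection of $n-1$ general members of $|aL|$, for $a\gg0$. Near $\Gamma$ the filtration is by subbundles. By the restriction theorem \cite[Chapter 7]{HL}, each $\G_s|_\Gamma$ is semistable, of slope $\lambda(\G_s)\,L.\Gamma>0$. Thus $\F|_\Gamma$ is ample, and the leaf through a general point of $X$ is algebraic. It follows that there are a dense open set $U\subseteq X$ and a smooth morphism $q\colon U\to B$ with irreducible fibres such that $\F|_U=\ker dq$; see \cite[Section 3]{AD}. If $k=n$ then $B$ is a point.

Let $R\subseteq X\times X$ be the closure of $U\times_BU$. It is irreducible of dimension $n+k$, and is preserved by exchanging the factors. Its fibre over a general point $x$ of the first factor is the closure of the leaf through $x$. Let $d$ be the $L$-degree of this fibre. Letting $x$ tend along a curve to any given point, and taking a component of the flat limit, we obtain a $k$-dimensional subvariety through that point of degree at most $d$. So it suffices to bound $d$.

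Write $L_1,L_2$ for the two pullbacks of $L$ to $R$, and put $s_j=L_1^{n-j}.L_2^{k+j}.R$. Then $s_0=d\,L^n$. If $k=n$ then $s_1=0$. If $k<n$ then $s_{n-k}=s_0$ by symmetry. The Khovanskii--Teissier inequalities \cite[Section 1.6]{La} give $s_1^{\,n-k}\ge s_0^{\,n-k-1}s_{n-k}$, so $s_1\ge s_0$. The proposition will therefore follow from
\begin{equation} \label{height}
k\,(d\,\lambda_1\cdots\lambda_k)^{1/k}\ \le\ k+1-\frac{s_1}{s_0}\,.
\end{equation}

Choosing $\Gamma$ general with respect to $R$ as well, Bertini's theorem shows that $Y=R\cap(\Gamma\times X)$ is integral of dimension $k+1$. The projection $\pi\colon Y\to\Gamma$ is flat, and $L_2$ is relatively ample. For $\ell\gg0$ consider the vector bundle $\E_\ell=\pi_*\O_Y(\ell L_2)$, of rank $N_\ell$. By Riemann--Roch,
$$
N_\ell=\frac{d\,\ell^k}{k!}+O(\ell^{k-1}),\qquad
\deg\E_\ell=\frac{a^{n-1}s_1\,\ell^{k+1}}{(k+1)!}+O(\ell^k).
$$
Since $L.\Gamma=a^{n-1}L^n$, this gives
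\begin{equation} \label{limit}
\lim_{\ell\to\infty}\frac{\deg\E_\ell}{\ell N_\ell\,(L.\Gamma)}=\frac{s_1}{(k+1)s_0}\,.
\end{equation}

We now bound $\deg\E_\ell$ by taking Taylor expansions along the leaves. Identify $\Gamma$ with the diagonal in $\Gamma\times X$. As $\F$ is regular along $\Gamma$, the pairs $(x,y)$ with $x\in\Gamma$ and $y$ in the local leaf through $x$ form a germ $W$ of complex manifold along $\Gamma$. It has dimension $k+1$, and $N_{\Gamma/W}=\F|_\Gamma$. Over $\Gamma\cap U$ it is an open subset of $Y$. So $W$ is contained in $Y$ and is Zariski dense there.

Filter $\E_\ell$ by the order of vanishing along $\Gamma$ of the restriction to $W$. By density no nonzero section vanishes to infinite order. We obtain a finite filtration whose $j$th graded piece injects into
$$
S^j\F^*|_\Gamma\otimes\O_\Gamma(\ell L).
$$
This bundle is filtered in turn, with graded pieces
\begin{equation} \label{piece}
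\big(S^{j_1}\G_1^*\otimes\cdots\otimes S^{j_b}\G_b^*\big)\big|_\Gamma\otimes\O_\Gamma(\ell L),
\qquad j_1+\ldots+j_b=j.
\end{equation}
These are semistable, since we are in characteristic zero. Divide the coordinates of $\N^k$ into consecutive blocks of sizes $\rk\G_1,\ldots,\rk\G_b$. The rank of (\ref{piece}) is the number of $\nu\in\N^k$ with block sums $j_1,\ldots,j_b$. For any such $\nu$ its slope is $(\ell-\nu\cdot\lambda)\,L.\Gamma$, where $\nu\cdot\lambda=\sum_{i\le k}\nu_i\lambda_i$.

Thus $\E_\ell$ has a filtration whose graded pieces inject into distinct bundles (\ref{piece}). By semistability there is a set $\Sigma\subset\N^k$ with $N_\ell$ elements such that
$$
\deg\E_\ell\ \le\ (L.\Gamma)\sum_{\nu\in\Sigma}(\ell-\nu\cdot\lambda).
$$
The union of the cubes $\nu+[0,1]^k$, $\nu\in\Sigma$, has volume $N_\ell$. Among subsets of the positive orthant with this volume, the integral of $x\cdot\lambda$ is least on the simplex $\{x\cdot\lambda\le T\}$, where $T^k=k!\,N_\ell\,\lambda_1\cdots\lambda_k$. Therefore
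$$
\frac1{N_\ell}\sum_{\nu\in\Sigma}\nu\cdot\lambda\ \ge\
\frac k{k+1}\,\big(k!\,N_\ell\,\lambda_1\cdots\lambda_k\big)^{1/k}-\frac12\sum_{i\le k}\lambda_i.
$$
Combining the last two inequalities with (\ref{limit}) gives
$$
\frac{s_1}{(k+1)s_0}\ \le\ 1-\frac k{k+1}\,(d\,\lambda_1\cdots\lambda_k)^{1/k},
$$
which is (\ref{height}).
\end{proof}

\begin{rmk}
Using only $s_1\ge0$ would give the bound $(1+\frac1k)^k$. For $k<n$ this is too weak for what follows, so the symmetry of $R$ is essential.
\end{rmk}

\section{Seshadri constants and the main theorem} \label{proof}

Let $Z\subset X$ be zero-dimensional, let $p\in Z$, and let $\fa=\I_{Z,p}$. Denote by
$$
e_j=e\big(\fa^{[j]},\fm^{[n-j]}\big),\qquad 0\le j\le n,
$$
the mixed multiplicities. So $e_j$ is the multiplicity at $p$ of the cycle cut out by $j$ general elements of $\fa$. In particular $e_0=1$, $e_1$ is the order of $\fa$, and $e_n$ is its Hilbert--Samuel multiplicity. We need two known results: the Teissier--Rees--Sharp inequalities \cite[Chapter 17]{HS},
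\begin{equation} \label{teissier}
e_j^2\le e_{j-1}e_{j+1},
\end{equation}
and the theorem of Demailly and Pham \cite{DP},
\begin{equation} \label{DP}
\lct_p(\fa)\ \ge\ \frac{e_0}{e_1}+\frac{e_1}{e_2}+\ldots+\frac{e_{n-1}}{e_n}\,.
\end{equation}

\begin{lem} \label{bezout}
Let $0<c\le\epsilon(Z)$, and let $F$ be an irreducible subvariety of dimension $k\ge1$ through $p$. Then $L^k.F\ge c^ke_k$. If equality holds, $p$ is the only point of $Z$ on $F$.
\end{lem}

\begin{proof}
On the blow up of $Z$, the nef class $L-cE$ has nonnegative degree on the proper transform of $F$. That is,
$$
L^k.F\ \ge\ c^k\sum_{x\in Z\cap F}e(\I_Z\O_{F,x}).
$$
Take $k$ general elements of $\fa$, and let $V$ be the cycle that they cut out near $p$. They generate a reduction of $\fa\O_{F,p}$, so $e(\fa\O_{F,p})$ is the local intersection number of $F$ and $V$. Since $X$ is smooth, this is at least the product of the multiplicities of $F$ and $V$ at $p$ \cite[Corollary 12.4]{Fu}. Hence it is at least $e_k$.
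\end{proof}

\begin{thm} \label{seshadri}
Let $Z\subset X$ be zero-dimensional, $p\in Z$ and $0<c\le\epsilon(Z)$. Then
$$
c\,\mu(X)\ \le\ \frac{n+1}2\,\lct_p(\I_Z).
$$
If equality holds then $X\cong\PP^n$, and for some $e\ge1$ we have $\overline{\I_Z}=\fm^e$ and $ce=\epsilon(p)$.
\end{thm}

\begin{proof}
We may assume that $\mu(X)>0$. Let $h\ge1$ be the number of positive $\lambda_i$; it is a break. Put
$$
\kappa=1+\frac1n\,,\qquad a_i=\frac{e_{i-1}}{c\,e_i}\quad(1\le i\le n).
$$
By (\ref{teissier}) we have $a_1\ge\ldots\ge a_n>0$, and $a_1\cdots a_k=(c^ke_k)^{-1}$. For $i,k\le h$ define
$$
y_i=\log\frac{\kappa a_i}{\lambda_i}\,,\qquad
Y_k=y_1+\ldots+y_k=\log\frac{\kappa^k}{c^ke_k\,\lambda_1\cdots\lambda_k}\,.
$$
If $k\le h$ is a break, Proposition \ref{leaf} and Lemma \ref{bezout} show that
\begin{equation} \label{atbreak}
Y_k\ge0,\qquad\text{and}\qquad Y_k>0\ \text{ if }k<n.
\end{equation}
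Between $0$ and the first break, and between consecutive breaks, $\lambda_i$ is constant and $a_i$ is nonincreasing. So $Y_k$ is a concave function of $k$ on each of these intervals. As $Y_0=0$, it follows that $Y_k\ge0$ for every $k\le h$. Using $\exp(y)-1\ge y$ and summing by parts,
\begin{equation} \label{abel}
\sum_{i=1}^h(\kappa a_i-\lambda_i)\ \ge\ \sum_{i=1}^h\lambda_iy_i
\ =\ \sum_{k=1}^{h-1}(\lambda_k-\lambda_{k+1})Y_k+\lambda_hY_h\ \ge\ 0.
\end{equation}
Together with (\ref{sum}) and (\ref{DP}) this gives
\begin{equation} \label{chain}
\frac2n\,\mu(X)\ \le\ \sum_{i=1}^h\lambda_i\ \le\ \kappa\sum_{i=1}^ha_i
\ \le\ \kappa\sum_{i=1}^na_i\ \le\ \frac\kappa c\,\lct_p(\fa),
\end{equation}
which is the required inequality.

Suppose that equality holds. Then $h=n$ by (\ref{chain}), and every $y_i$ vanishes by (\ref{abel}). By (\ref{atbreak}) the only break is $n$. So all the $\lambda_i$ are equal, and hence so are all the $a_i$. This means that $e_n=e^n$, where $e=e_1$. The ideals $\fa\subseteq\fm^e$ then have the same multiplicity, and Rees' theorem \cite[Theorem 11.3.1]{HS} gives $\overline\fa=\fm^e$. Moreover $Y_n=0$ forces equality in Lemma \ref{bezout} for $F=X$, so $Z$ is supported at $p$. Thus $\epsilon(p)\ge ce$ and $L^n=(ce)^n$. As $\epsilon(p)^n\le L^n$, we have $\epsilon(p)=ce$.

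Since $\lct_p(\fa)=n/e$, the assumed equality now reads
$$
\big((n+1)L+\epsilon(p)K_X\big).L^{n-1}=0.
$$
The class $(n+1)L+\epsilon(p)K_X$ is pseudo-effective for any point of any smooth polarised variety. This is shown in the proof in \cite[Section 4]{RT} that points do not destabilise. A pseudo-effective class of degree zero is numerically trivial. Therefore $X$ is Fano, and the Seshadri constant of $-K_X$ at $p$ is $n+1$. By a theorem of Bauer and Szemberg \cite{BS}, the only such Fano manifold is $\PP^n$.
\end{proof}

\begin{thm} \label{main}
Every punctual test configuration for a smooth polarised variety $(X,L)$ has nonnegative Donaldson--Futaki invariant. If the invariant vanishes then $X\cong\PP^n$ and, in the notation of Section \ref{tc},
$$
\overline I=\overline{(\fm+(t^j))^e},\qquad ce=\epsilon(p),
$$
for some point $p$ and integers $j,e\ge1$. In this case the normalisation of the test configuration is a product configuration.
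\end{thm}

\begin{proof}
Let $w$ be one of the valuations $w_i$ of Proposition \ref{formula}. It is centred at a point $(p,0)$. Put
$$
\theta=\lct_p(\I_0),\qquad\gamma=\frac{2c\,\mu(X)}{n+1}\,.
$$
The corresponding bracket in (\ref{local}) is
\begin{equation} \label{four}
\begin{split}
A(w)-1-\gamma\,w(I)=\ &\big(w(t)-1\big)+\big(A(w)-w(t)-\theta\,w(\I_0)\big)\\
&+\theta\big(w(\I_0)-w(I)\big)+(\theta-\gamma)\,w(I).
\end{split}
\end{equation}
We claim that all four terms are nonnegative. For the first, $w(t)$ is a positive integer. For the second, the product with $\C$ of a log resolution of $\I_0$ shows that the pair $\big(X\times\C,\ (t)\cdot\I_0^{\,\theta}\big)$ is log canonical near $(p,0)$. For the third, $\I_0\subset I$. For the fourth, $c\le\epsilon(Z_0)$, so $\gamma\le\theta$ by Theorem \ref{seshadri}. Hence $\DF(\X,\L)\ge0$.

If the invariant is zero, all four terms vanish for every $w_i$. Since $w_i(I)>0$, the fourth term gives equality in Theorem \ref{seshadri}. So $X\cong\PP^n$, $\overline{\I_0}=\fm^e$ and $ce=\epsilon(p)$.

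By the second term, $w_i$ is a log canonical place of $\big(X\times\C,\ (t)\cdot\fm^n\big)$. Blowing up $\{p\}\times\C$ resolves this pair, and the resulting boundary is the reduced sum of the exceptional divisor and the central fibre. So $w_i$ is a monomial valuation along these two divisors. It is determined by $w_i(t)$, which is $1$ by the first term, and by the integer $j_i=w_i(\fm)\ge1$. By the third term $w_i(I)=j_ie$. The $w_i$ are the Rees valuations of $I$, so
$$
\overline I=\bigcap_i\{f\colon w_i(f)\ge j_ie\}
=\bigcap_i\overline{(\fm+(t^{j_i}))^e}=\overline{(\fm+(t^j))^e},\qquad j=\max_ij_i.
$$
Thus $(\X,\L)$ is the basechange by $t\mapsto t^j$ of the deformation to the normal cone of $p\in\PP^n$, polarised at the Seshadri constant. This contracts to $\PP^n\times\C$ \cite[Section 4]{RT}.
\end{proof}

\begin{cor} \label{slope}
Let $Z\subset X$ be a nonempty zero-dimensional subscheme. Then $\mu_c(\I_Z)<\mu(X)$ for all $0<c\le\epsilon(Z)$, unless $X\cong\PP^n$, $Z$ is a reduced point and $c=\epsilon(Z)$. Hence a smooth polarised variety which is not slope semistable is strictly destabilised by a connected subscheme of positive dimension.
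\end{cor}

\begin{proof}
Take $I=\I_Z+(t)$. By \cite[Section 4]{RT}, the Donaldson--Futaki invariant of the deformation to the normal cone is $\mu(X)-\mu_c(\I_Z)$ times a function of $c$ which is continuous and positive on $(0,\epsilon(Z)]$. For rational $c<\epsilon(Z)$ it is bounded below by a fixed positive multiple of the right hand side of (\ref{local}). By continuity the bound holds on the whole interval.

The argument with (\ref{four}) applies to real $c$. It shows that (\ref{local}) is positive unless $X\cong\PP^n$, $ce=\epsilon(p)$ and $\overline I=\overline{(\fm+(t^j))^e}$. In that case $je=1$, because $t\in I$. So $\overline{\I_Z}=\fm$, and hence $\I_Z=\fm$ as $p$ is a smooth point.

The last statement follows because a strictly destabilising subscheme has a strictly destabilising connected component \cite[Section 4]{RT}.
\end{proof}

\section{Towards centres of positive dimension} \label{towards}

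Subschemes of positive dimension can destabilise, and the most one can hope for is to restrict them. For a divisorial valuation $v=\ord_G$ on $X$, the expected vanishing order is
$$
S(v)=\frac1{L^n}\int_0^\infty\operatorname{vol}(L-xG)\,dx.
$$
It is the limit as $k\to\infty$ of the mean of $v(s)/k$ over a basis of $H^0(kL)$ adapted to $v$ \cite{BJ}. If $-K_X=rL$ with $r>0$, then $X$ is K-semistable if and only if $A(v)\ge rS(v)$ for all $v$, by the criterion of Fujita and Li; see \cite{BJ}.

Suppose that $L$ is globally generated, and let $\pi\colon X\to\PP^n$ be a finite map with $\pi^*\O(1)=L$. There is a trace map
$$
\Tr\colon H^0\big(X,K_X+(n+1)L\big)\longrightarrow H^0\big(\PP^n,K_{\PP^n}\otimes\O(n+1)\big)=\C.
$$
The next proof uses a basis adapted to two filtrations at once, an idea of Abban and Zhuang \cite{AZ}.

\begin{thm} \label{trace}
For every divisorial valuation $v$ there is a section $\eta$ of $K_X+(n+1)L$ such that
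$$
\Tr\eta\ne0\qquad\text{and}\qquad v(\eta)\ \ge\ (n+1)S(v)-A(v).
$$
\end{thm}

\begin{proof}
Let $h_1,\ldots,h_n$ be linear forms on $\PP^n$ with indeterminate coefficients, and let $K$ be the field that these coefficients generate over $\C$. We work on $X_K$. Let $Y_0=X_K$ and $Y_i=\{h_1=\ldots=h_i=0\}$. Each $Y_i$ is the generic fibre of a map from the total space of a vector bundle over $X$. So it is integral and smooth over $K$, of dimension $n-i$. In particular $Y_n$ is a closed point of degree $D=L^n$, and is an \'etale fibre of $\pi$.

Let $\nu$ be the valuation of this flag, with values in $\N^n$ ordered lexicographically. The graded piece of $H^0(kL)$ of index $\alpha$ has dimension at most $D$. Fix $k_0$ such that $H^0(kL)$ surjects onto $H^0(Y_n,kL)$ for all $k\ge k_0$. Multiplying by $h_1^{\alpha_1}\cdots h_n^{\alpha_n}$ shows that the dimension is exactly $D$ when $|\alpha|\le k-k_0$.

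Choose a basis of $H^0(kL)$ adapted to both $\nu$ and $v$. Let $s$ be the product of those basis elements with $|\nu|\le k-k_0$. There are $N=D\binom{k-k_0+n}n$ of them, so only $O(k^{n-1})$ elements are omitted, and each has $v=O(k)$. Therefore
$$
\nu(s)=\frac{N(k-k_0)}{n+1}\,(1,\ldots,1),\qquad v(s)=kN\big(S(v)+o(1)\big).
$$
Fix a rational number $0<\theta<n+1$, and put $\Delta_0=\frac\theta{kN}\operatorname{div}(s)\sim_\Q\theta L$. Then $\nu(\Delta_0)=(\gamma,\ldots,\gamma)$, where $\gamma<1$ and $\gamma\to\theta/(n+1)$ as $k\to\infty$. Take $k$ so large that $\theta-n\gamma<1$. Inductively write
$$
\Delta_{i-1}=\gamma Y_i+\Delta'_{i-1},\qquad
\Delta_i=\Delta'_{i-1}|_{Y_i}\sim_\Q(\theta-i\gamma)L,
$$
where $\Delta'_{i-1}$ is effective and does not contain $Y_i$.

For $1\le i\le n$ there is an adjoint ideal sequence on $Y_{i-1}$ \cite[proof of Theorem 9.5.1]{La},
$$
0\to\J(\Delta'_{i-1})(-Y_i)\to\mathcal A\to\J(Y_i,\Delta_i)\to0.
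$$
Here $\mathcal A=\rho_*\O\big(K_\rho-\lfloor\rho^*\Delta'_{i-1}\rfloor-\rho^*Y_i+\widetilde Y_i\big)$, where $\rho$ is a log resolution, $K_\rho$ is its relative canonical divisor and $\widetilde Y_i$ is the proper transform. As $\gamma<1$ we have $\mathcal A\subseteq\J(\Delta_{i-1})$. Twist the sequence by $K_{Y_{i-1}}+(n+2-i)L$. Since $\theta-i\gamma<n+1-i$, Nadel vanishing kills $H^1$ of the left hand term. So every section of
$$
\J(Y_i,\Delta_i)\otimes\O\big(K_{Y_i}+(n+1-i)L\big)
$$
is the residue of $\eta'/h_i$, for some section $\eta'$ of the corresponding sheaf on $Y_{i-1}$.

Start with a section of $L$ on $Y_n$ of nonzero trace, and lift it $n$ times. Traces commute with residues over the \'etale fibre $Y_n$. We obtain a section $\eta$ of $\J(\Delta_0)\otimes\O(K_X+(n+1)L)$ with $\Tr\eta\ne0$. It satisfies
$$
v(\eta)>v(\Delta_0)-A(v)=\theta\big(S(v)+o(1)\big)-A(v).
$$
As $v(\eta)$ is an integer, taking $\theta$ close to $n+1$ and then $k$ large gives the stated bound. Finally, both the trace and the filtration by $v$ are defined over $\C$, so $\eta$ may be chosen over $\C$.
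\end{proof}

\begin{cor}
If the centre of $v$ contains a reduced fibre of $\pi$, then $A(v)\ge(n+1)S(v)$. In particular, if $-K_X=rL$, such a valuation does not strictly destabilise $X$.
\end{cor}

\begin{proof}
Otherwise $v(\eta)>0$, so $\eta$ vanishes on a fibre over which $\pi$ is \'etale. Then the constant $\Tr\eta$ is zero, a contradiction. The last statement holds because $r\le n+1$.
\end{proof}

\section{Examples} \label{egs}

\subsection{Sharpness}
For $(\PP^n,\O(1))$ all $\lambda_i$ equal $1+\frac1n$, so equality holds in Proposition \ref{leaf} for $k=n$. A reduced point gives equality in Theorem \ref{seshadri}.

For $X=\PP^1\times\PP^1$ and $L=\O(1,N)$ with $N>1$, we have $\lambda_1=1$ and $\lambda_2=1/N$. The leaves of the first foliation have degree one. So the constant in Proposition \ref{leaf} cannot be improved for $k<n$ either.

\subsection{Adjoint divisors do not suffice}
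On the same surface, let $y$ and $x$ be affine coordinates on the first and second factors, and let $\I_Z=(y,x^N)$. Then $\I_Z\otimes L$ is globally generated, and a ruling of degree one meets $Z$. So $\epsilon(Z)=1$, and
$$
\mu(X)=1+\frac1N=\lct(\I_Z).
$$
To deduce (\ref{key}) as in \cite{RT}, one would need $K_X+\frac32\big(1+\frac1N\big)L$ to be pseudo-effective. This fails for $N>3$.

\subsection{Valuations centred at a point}
Theorem \ref{main} concerns the support of a test configuration, not the centres of its valuations. Let $X$ be the blow up of $\PP^2$ at a point, let $L=-K_X$, and let $p$ lie on the $(-1)$-curve. Then $S(\ord_p)=\frac94>2=A(\ord_p)$, so $\ord_p$ destabilises. The associated test configuration is not punctual, because beyond the Seshadri constant the $(-1)$-curve enters the base locus. Theorem \ref{main} says that a strictly destabilising configuration of a smooth variety always has support of positive dimension.

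\end{document}
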